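\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Sharp spectral bounds on toughness beyond those of\\ Brouwer and Haemers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu proved Brouwer's conjecture that a connected $d$-regular graph has toughness
$t\ge d/\lambda-1$. Greaves and Zhu proved Haemers' stronger conjecture
$t\ge\mu_2/(\mu_n-\delta)$, where $\mu_2,\mu_n$ are Laplacian eigenvalues and
$\delta$ is the minimum degree. We prove that every connected noncomplete graph satisfies
\[
 t\ge\min\Big\{\frac{\delta}{\mu_n-\delta},\ \frac{\delta\mu_2}{\mu_n+\delta}\Big\}
 \qquad\text{and}\qquad
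 t\ge\min\Big\{\frac{\delta}{\mu_n-\delta+1},\
 \frac{\mu_2(\delta+1-\mu_2)}{\mu_n-\mu_2}\Big\}.
\]
We prove the first bound in a finer form, which strictly improves Haemers' bound
whenever $\delta\ge3$ and $\mu_2\ne\delta$, and which gives an asymptotically sharp
condition on $\mu_2$ for $t\ge\delta/(\mu_n-\delta)$. The second bound is attained by
graphs of arbitrarily large toughness on which Haemers' bound is arbitrarily close to $0$.
For regular graphs we obtain $t\ge\min\{d/\lambda,(d-\lambda)/3\}$, where the constant $3$
is best possible. We also show that the pentagon and the Petersen graph are the only
connected strongly regular graphs with $t<d/|\lambda_{\min}|$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a connected, noncomplete simple graph with $n$ vertices and minimum
degree $\delta$. A \emph{cut} is a vertex set $S$ for which the number $c(G-S)$ of
components of $G-S$ is at least $2$. The \emph{toughness} $t(G)$ is the minimum of
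$|S|/c(G-S)$ over all cuts. The Laplacian matrix $L$ has eigenvalues
$0=\mu_1<\mu_2\le\dots\le\mu_n$, the adjacency matrix has eigenvalues
$\lambda_1\ge\dots\ge\lambda_n$, and $\lambda=\max\{|\lambda_2|,|\lambda_n|\}$. Put
\[
 s=\mu_n-\delta,\qquad h=\frac{\delta}{s}.
\]
If $G$ is $d$-regular, then $s=-\lambda_n$ and $\mu_2=d-\lambda_2$. Hoffman's ratio bound,
in its Laplacian form (see \cite{GH}), says that an independent set has at most $n/(h+1)$
vertices. If this size is attained, deleting all other vertices shows that $t(G)\le h$.
So $h$ is the natural target for a spectral lower bound on toughness.

\subsection*{Previous results}

For $d$-regular graphs, Alon \cite{Alon} proved
$t(G)>\frac13(\frac{d^2}{d\lambda+\lambda^2}-1)$, and Brouwer \cite{Br95} proved
$t(G)>d/\lambda-2$. Gu \cite{Gu} proved Brouwer's conjecture
\begin{equation}\label{eq:gu}
 t(G)\ge \frac d\lambda-1 .
\end{equation}
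Haemers (see \cite{GH}) conjectured the stronger inequality
\begin{equation}\label{eq:haemers}
 t(G)\ge\frac{\mu_2}{\mu_n-\delta}=h\cdot\frac{\mu_2}{\delta}
\end{equation}
for all graphs. It was proved in 2026 by Greaves and Zhu \cite{GZ}; see also Chen, Li and
Xu \cite{CLX}. Li and Ku \cite{LK} determined the cases of equality. To our knowledge,
\eqref{eq:haemers} is the best general bound known.

More is known for regular graphs. Cioab\u a and Wong \cite{CW} proved $t(G)=h$ for several
families of strongly regular graphs. Li and Zhang \cite{LZ}, completing the work of
\cite{CW,Park}, proved it for all Kneser graphs other than the Petersen graph. Their
Lemmas 3.1 and 3.2 (with $j=1$) imply that
\begin{equation}\label{eq:lz}
 t(G)\ge h\quad\text{if $G$ is regular and}\quad \mu_2>(2h+2)\,\frac{s}{s-1}.
\end{equation}
There are also bounds for regular graphs that use only $d$ and $\lambda_2$ and concern the
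range $t\le1$ \cite{CW,Zhang}. We do not claim to supersede them in that range.

\subsection*{New results}

Our first theorem replaces the denominator $\delta$ in the last expression of
\eqref{eq:haemers} by a number smaller than $2h+1$, until the bound reaches $h$. Define
\[
 \mu^*=2h+1-\frac{h+1}{s}.
\]

\begin{theorem}\label{thm:A}
Every connected noncomplete graph satisfies
\[
 t(G)\ \ge\ h\cdot\min\Big\{1,\frac{\mu_2}{\mu^*}\Big\}
 \ \ge\ \min\Big\{\frac{\delta}{\mu_n-\delta},\ \frac{\delta\mu_2}{\mu_n+\delta}\Big\}.
\]
If $\mu_2>\mu^*$, then the cuts $S$ with $|S|=h\cdot c(G-S)$ are exactly the complements
of the independent sets of size $n/(h+1)$.
\end{theorem}

We have $\mu^*<\delta$ if and only if $(\delta-1)(s-1)>1$, and this holds whenever
$\delta\ge3$ (see Section~\ref{sec:weights}). Since $\mu_2\le\delta$, Theorem~\ref{thm:A}
is strictly stronger than \eqref{eq:haemers} for every graph with $\delta\ge3$ and
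$\mu_2\ne\delta$. Compared with \eqref{eq:lz}, it does not assume regularity, it gives a
bound below the threshold, and it lowers the threshold to $\mu^*$. The new threshold is
asymptotically sharp, even for regular graphs: for every positive integer $q$ there is a
sequence of regular graphs with $h\to q$, $\mu^*-\mu_2\to0$ and $t<h$
(Proposition~\ref{prop:sharpA}).

In the parameters of \eqref{eq:gu}, the result reads as follows.

\begin{corollary}\label{cor:reg}
Every connected noncomplete $d$-regular graph satisfies
\[
 t(G)\ \ge\ \min\Big\{\frac d\lambda,\ \frac{d(d-\lambda)}{2d+\lambda-1-d/\lambda}\Big\}
 \ \ge\ \min\Big\{\frac d\lambda,\ \frac{d-\lambda}{3}\Big\}.
\]
If $d\ge10$ and $\lambda\le d-4$, then $t(G)\ge d/\lambda$. The denominator $3$ cannot be
replaced by a smaller constant, and $d-4$ cannot be replaced by $d-3$.
\end{corollary}

Our second theorem gives up a little in the first term and obtains a second term that is
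attained exactly.

\begin{theorem}\label{thm:B}
Every connected noncomplete graph satisfies
\[
 t(G)\ \ge\ \min\Big\{\frac{\delta}{\mu_n-\delta+1},\
 \frac{\mu_2(\delta+1-\mu_2)}{\mu_n-\mu_2}\Big\}.
\]
\end{theorem}

For all integers $q,c\ge2$, equality holds for an infinite sequence of graphs with
$\mu_2=q$ and $t=q-1+1/c$, along which the bound \eqref{eq:haemers} tends to $0$
(Proposition~\ref{prop:sharpB}). The ``$+1$'' in the first denominator cannot be omitted
(Proposition~\ref{prop:sharpA}).

Cioab\u a and Wong \cite{CW}, following a suggestion of Brouwer \cite{Br96}, asked whether
a regular graph other than the Petersen graph can attain the ratio bound and have
$t(G)\ne h$. We settle this for strongly regular graphs.

\begin{theorem}\label{thm:srg}
Let $G$ be a connected noncomplete strongly regular graph of degree $d$, other than the
pentagon and the Petersen graph. Then $t(G)\ge d/|\lambda_n|$. Equality holds if $G$
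attains the ratio bound. When $\lambda_n<-2$, equality holds only in that case.
\end{theorem}

The two excluded graphs have toughness $1$ and $4/3$, and both violate the inequality.

\medskip\noindent\textbf{Method.}
We start from the two quotient inequalities of Greaves and Zhu
\cite[Lemmas 2.3 and 2.4]{GZ}. As in \cite{LZ}, we read the first as assigning a weight to
each component of $G-S$, with total weight at most $|S|$. At most one component can be too
light. We combine the two inequalities into a balance condition (a related combination
appears in \cite[Proposition 3.3]{LK}). The new step is to use this condition to show that
the other components make up the deficit of the light one.

\section{Weights of components}\label{sec:weights}

Write $M=\mu_n$, so that $M=\delta+s=s(h+1)$. We use the standard inequalities
\[
 0<\mu_2\le\delta,\qquad M\ge\Delta+1,\qquad s>1,
\]
where $\Delta$ is the maximum degree; see \cite{BH} and \cite[Lemma 2.2]{GZ}. If $s<2$,
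then $G$ is regular with $\lambda_n>-2$. A connected regular graph with $\lambda_n>-2$ is
complete or an odd cycle \cite{DC}. Hence
\begin{equation}\label{eq:s2}
 s\ge2\quad\text{unless $G$ is an odd cycle.}
\end{equation}
Put $\eta=(\delta-h-1)/s=h-(h+1)/s$. Then
\begin{equation}\label{eq:eta}
 \mu^*=h+1+\eta,\qquad \delta-\mu^*=(s-1)\eta,\qquad
 s^2\eta=(\delta-1)(s-1)-1 .
\end{equation}
In particular, $\mu^*<\delta$ when $\delta\ge3$. Also, $\eta\ge0$ implies $s\ge2$, because
odd cycles have $\delta=2$ and $s<2$, and hence $\eta<0$.

Fix a cut $S$, put $\sigma=|S|$, and let $V_1,\dots,V_c$ be the vertex sets of the
components of $G-S$. Let $n_i=|V_i|$, let $e_i$ be the number of edges between $V_i$ and
$S$, and put $\theta_i=e_i/n_i$. Order the components so that
$\theta_1\le\dots\le\theta_c$. Since $\theta_i$ is the average number of neighbours in $S$
of a vertex of $V_i$,
\[
 0<\theta_i\le\sigma,\qquad \theta_i\le\Delta<M,\qquad n_i\ge\delta+1-\theta_i .
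\]
The \emph{weight} of $V_i$ is
\[
 f_i=\frac{e_i}{M-\theta_i}=\frac{n_i\theta_i}{M-\theta_i}>0 .
\]

\begin{lemma}\label{lem:main}
\textup{(a)} $\sum_{i=1}^c f_i\le\sigma$.

\textup{(b)} Suppose that $\theta_1<\mu\le\mu_2$. Put $\eps=\mu-\theta_1$, and
$x_i=\theta_i-\mu$ for $i\ge2$. Then every $x_i$ is positive, and
\begin{equation}\label{eq:balance}
 \frac{f_1}{\eps}\ \ge\ \sum_{i\ge2}\frac{f_i}{x_i}.
\end{equation}

\textup{(c)} If in addition $f_i\ge f_1$ for all $i$, then $x_i\ge\eps$ for all $i\ge2$,
and
\begin{equation}\label{eq:sumx}
 \sum_{i\ge2}x_i\ \ge\ (c-1)^2\eps .
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $y$ equal $1$ on $S$ and $-\theta_i/(M-\theta_i)$ on $V_i$. The inequality
$y^{\top}Ly\le My^{\top}y$ reads
\[
 \sum_i\frac{e_iM^2}{(M-\theta_i)^2}\le M\sigma+M\sum_i\frac{e_i\theta_i}{(M-\theta_i)^2},
\]
which simplifies to (a).

(b) Let $B(y,z)=y^{\top}(L-\mu I)z$. We have $B(y,y)\ge0$ for $y\perp\one$, so $B$ is not
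negative definite on any $2$-dimensional subspace. For $i\ge2$, the vector
$\one_{V_1}/n_1-\one_{V_i}/n_i$ is orthogonal to $\one$. It gives
$-\eps/n_1+x_i/n_i\ge0$, so $x_i>0$.

Now let $z$ equal $1$ on $S$ and $\theta_i/(\theta_i-\mu)$ on $V_i$, for $1\le i\le c$.
Direct calculation gives
\[
 B(\one_{V_1},\one_{V_1})=-n_1\eps<0,\qquad B(\one_{V_1},z)=0,\qquad
 B(z,z)=-\mu\Big(\sigma+\sum_{i=1}^c\frac{e_i}{\theta_i-\mu}\Big).
\]
The vectors $z$ and $\one_{V_1}$ are linearly independent, so $B(z,z)\ge0$. Using (a),
\[
 0\ \ge\ \sigma+\sum_{i=1}^c\frac{e_i}{\theta_i-\mu}
 \ \ge\ \sum_{i=1}^c f_i\Big(1+\frac{M-\theta_i}{\theta_i-\mu}\Big)
 =(M-\mu)\sum_{i=1}^c\frac{f_i}{\theta_i-\mu}.
\]
This is \eqref{eq:balance}.

(c) Now \eqref{eq:balance} gives $\sum_{i\ge2}1/x_i\le1/\eps$. Hence $x_i\ge\eps$, and
\eqref{eq:sumx} follows from the Cauchy--Schwarz inequality.
\end{proof}

By part (b) with $\mu=\mu_2$, we always have $\theta_2\ge\mu_2$. For $0\le\theta<M$ define
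\[
 g(\theta)=\frac{\theta(\delta+1-\theta)}{M-\theta}.
\]
Since $hM=\delta(h+1)$, we have the identity
\begin{equation}\label{eq:gh}
 g(\theta)-h=\frac{(\theta-h-1)(\delta-\theta)}{M-\theta}.
\end{equation}

\begin{lemma}\label{lem:w}
For every $i$,
\[
 \textup{(a)}\ \ f_i\ge g(\theta_i),\qquad
 \textup{(b)}\ \ f_i\ge\frac{\theta_i}{s},\qquad
 \textup{(c)}\ \ f_i\ge\frac{h}{h+1}\min\{\theta_i,h+1\}.
\]
\end{lemma}

\begin{proof}
Part (a) follows from $n_i\ge\delta+1-\theta_i$. The function
$g(\theta)/\theta=1-(s-1)/(M-\theta)$ is decreasing. It equals $1/s$ at $\theta=\delta$ and
$h/(h+1)$ at $\theta=h+1$. This proves (b) for $\theta_i\le\delta$ and (c) for
$\theta_i\le h+1$. If $\theta_i>\delta$, then
$f_i\ge\theta_i/(M-\theta_i)\ge\theta_i/s>h$, which gives both (b) and (c). If
$h+1<\theta_i\le\delta$, then (c) follows from (a) and \eqref{eq:gh}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

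The second inequality of the theorem holds because $0<s\mu^*<2\delta+s=M+\delta$. We prove
the first.

\subsection*{The case $\eta<0$}

Here $\mu^*>\delta$, so the claim follows from \eqref{eq:haemers}. For completeness we
deduce \eqref{eq:haemers} from the lemmas. Suppose that $\sigma<c\mu_2/s$. Then some
$f_j<\mu_2/s$, so $\theta_j<\mu_2$ by Lemma~\ref{lem:w}(b). Hence $j=1$, and
$f_i\ge\mu_2/s>f_1$ for $i\ge2$. Lemma~\ref{lem:main}(c) with $\mu=\mu_2$ gives
$\sum_i\theta_i\ge c\mu_2$. Thus $\sigma\ge\sum_if_i\ge c\mu_2/s$, a contradiction.

\subsection*{The case $\eta\ge0$}

Now $s\ge2$ and $h+1\le\mu^*\le\delta$. We first record two estimates.

From \eqref{eq:eta} and $\delta=sh$ we get $(s-1)(h-\eta)=1+\eta>0$. If $c\le s$, then
$(c-1)(h-\eta)\le1+\eta$, that is,
\begin{equation}\label{eq:few}
 ch-\mu^*\le(c-1)\eta\qquad(c\le s).
\end{equation}
Next, put $E=\sum_{i\ge2}(f_i-h)$. Whenever Lemma~\ref{lem:main}(c) applies and $E\ge0$,
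we have
\begin{equation}\label{eq:eps}
 \eps\le\frac{\sigma-\mu}{c-1},\qquad\text{and}\qquad
 \eps\le\frac{\delta-\mu}{c-1}+E\quad\text{if }c>s .
\end{equation}
The first bound follows from \eqref{eq:sumx} and $\theta_i\le\sigma$. For the second,
Lemma~\ref{lem:w}(b) gives $\theta_i\le\delta+s(f_i-h)$, so \eqref{eq:sumx} yields
$(c-1)^2\eps\le(c-1)(\delta-\mu)+sE$. If $c>s$, then $c\ge3$ and $s<c\le(c-1)^2$, which
proves the bound.

Let $p=\min\{1,\mu_2/\mu^*\}$ and $\mu=p\mu^*\le\mu_2$. Suppose for a contradiction that
$\sigma<cph$. By Lemma~\ref{lem:main}(a), some $f_j<ph$. By Lemma~\ref{lem:w}(c),
$\theta_j<p(h+1)\le\mu$. So $j=1$ by Lemma~\ref{lem:main}(b), and
\begin{equation}\label{eq:light}
 \theta_1<p(h+1).
\end{equation}
For $i\ge2$ we have $\theta_i>\mu\ge p(h+1)$, and so $f_i\ge ph>f_1$. Thus
Lemma~\ref{lem:main}(c) applies.

If $\theta_2\le h+1$, then $x_2\ge\eps$ and Lemma~\ref{lem:w}(c) give
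\[
 f_1+f_2\ge\frac{h}{h+1}(\theta_1+\theta_2)\ge\frac{2h\mu}{h+1}\ge2ph .
\]
Then $\sigma\ge\sum_if_i\ge cph$, a contradiction. So $\theta_2>h+1$. It follows that
$f_i\ge h$ for all $i\ge2$, and hence $E\ge0$.

If $c\le s$, then \eqref{eq:eps} and \eqref{eq:few} give
\[
 \eps<\frac{p(ch-\mu^*)}{c-1}\le p\eta .
\]
Hence $\theta_1=p\mu^*-\eps>p(h+1)$, contrary to \eqref{eq:light}.

If $c>s$, then $c\ge3$. Since $\delta-\mu=(s-1)\eta+(1-p)\mu^*$, \eqref{eq:eps} gives
$\eps\le\eta+\frac12(1-p)\mu^*+E$. As $\mu^*\le2(h+1)$,
\[
 \theta_1=p\mu^*-\eps\ \ge\ h+1-\tfrac32(1-p)\mu^*-E\ \ge\ (h+1)\big(1-3(1-p)\big)-E .
\]
By \eqref{eq:light} and Lemma~\ref{lem:w}(c), $f_1\ge h-3(1-p)h-E$. Therefore
\[
 \sigma\ \ge\ f_1+(c-1)h+E\ \ge\ ch-3(1-p)h\ \ge\ cph ,
\]
again a contradiction. This proves the inequality.

\subsection*{Equality}

Let $\mu_2>\mu^*$. Then $\delta>\mu^*$, so $\eta>0$. Suppose that $\sigma=ch$. For $i\ge2$
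we have $\theta_i\ge\mu_2>h+1$, so $f_i\ge h$. Hence $E\ge0$ and $f_1\le h-E$.

Suppose that $\theta_1\le h+1$. Then Lemma~\ref{lem:main}(c) applies with
$\mu=\mu_2>\mu^*$. By \eqref{eq:eps}, together with \eqref{eq:few} if $c\le s$ and with
\eqref{eq:eta} if $c>s$, we get $\eps<\eta+E$. So $\theta_1>h+1-E$, and
Lemma~\ref{lem:w}(c) gives $f_1>h-E$, a contradiction.

Thus $\theta_i>h+1$ and $f_i\ge h$ for all $i$. Since $\sum_if_i\le ch$, every $f_i$
equals $h$. Lemma~\ref{lem:w}(a) and \eqref{eq:gh} exclude $\theta_i<\delta$, and
Lemma~\ref{lem:w}(b) excludes $\theta_i>\delta$. So $\theta_i=\delta$ and $f_i=n_ih$, which
forces $n_i=1$. Hence the complement of $S$ is an independent set of size $c$, and
$n=c(h+1)$.

Conversely, since $M\le n$, an independent set of size $n/(h+1)=ns/M$ has more than one
vertex. Its complement $S$ is therefore a cut, and $|S|=h\cdot c(G-S)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
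We have $1<s\le\lambda\le d$ and $\mu_2\ge d-\lambda$. Theorem~\ref{thm:A} gives
\[
 t(G)\ge\min\Big\{\frac ds,\ \frac{d\mu_2}{2d+s-1-d/s}\Big\}.
\]
Both denominators are positive and increase with $s$, and the second is at most $3d$ at
$s=\lambda$. This proves the displayed inequalities. The first minimum in the corollary
equals $d/\lambda$ exactly when
\[
 d\ \ge\ \frac{\lambda(\lambda^2+\lambda-1)}{(\lambda-1)^2}
 =\lambda+3+\frac4{\lambda-1}+\frac1{(\lambda-1)^2}=:\varphi(\lambda).
\]
Let $d\ge10$ and $\lambda\le d-4$. By \eqref{eq:s2}, $\lambda\ge2$. The function $\varphi$
is convex on $[2,d-4]$, with $\varphi(2)=10\le d$ and
$\varphi(d-4)\le d-1+\frac45+\frac1{25}<d$. So $\varphi(\lambda)\le d$. The two sharpness
claims are proved after Proposition~\ref{prop:sharpA}.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

Put $\tau=\sigma/c$, and suppose for a contradiction that
\begin{equation}\label{eq:assume}
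 \tau<g(\mu_2)\qquad\text{and}\qquad \tau(s+1)<\delta .
\end{equation}
The quadratic $P(\theta)=\theta(\delta+1-\theta)-\tau(M-\theta)$ is negative at $0$ and at
$\delta+1$, and positive at $\mu_2$ and at $\delta$. Hence
$P(\theta)=(\theta-a)(b-\theta)$, where $0<a<\mu_2$ and $b=\delta+\beta$ with $0<\beta<1$.
Comparing coefficients gives $ab=\tau M$ and $a=\tau+1-\beta>\tau$. Thus
\[
 g(\theta)-\tau=(\theta-a)w(\theta),\qquad\text{where}\quad
 w(\theta)=\frac{b-\theta}{M-\theta}=1-\frac{s-\beta}{M-\theta}.
\]
On $[0,\delta]$ the function $w$ is positive and strictly decreasing, and
$w(0)=\tau/a<1$.

Let $u=\min\{\sigma,\delta\}$. We claim that
\begin{equation}\label{eq:surplus}
 f_i-\tau\ge(\theta_i-a)\,w(u)\qquad\text{whenever }\theta_i\ge a .
\end{equation}
If $\theta_i\le\delta$, then $\theta_i\le u$, and this follows from Lemma~\ref{lem:w}(a).
If $\theta_i>\delta$, then $u=\delta$. In that case Lemma~\ref{lem:w}(b), together with
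$h-\tau=(\delta-a)w(\delta)$ and $w(\delta)=\beta/s<1/s$, gives
\[
 f_i-\tau\ \ge\ h-\tau+\frac{\theta_i-\delta}{s}\ \ge\ (\theta_i-a)w(\delta).
\]

For $i\ge2$ we have $\theta_i\ge\mu_2>a$, so $f_i>\tau$. Since $\sum_if_i\le c\tau$, it
follows that $f_1<\tau$. Then $\theta_1<a$ by \eqref{eq:surplus}. So all parts of
Lemma~\ref{lem:main} apply with $\mu=a$, and we obtain
\[
 \eps\,w(0)>\eps\,w(\theta_1)\ge\tau-f_1\ge\sum_{i\ge2}(f_i-\tau)
 \ge w(u)\sum_{i\ge2}x_i\ge(c-1)^2\eps\,w(u).
\]
Hence
\begin{equation}\label{eq:ratio}
 \frac{w(0)}{w(u)}>(c-1)^2 .
\end{equation}

\medskip\noindent\emph{Case 1: $\sigma\ge\delta$.}
By \eqref{eq:assume}, $c>s+1$ and $h-\tau>\tau/s$. Also $\delta-a\le c\tau-a<(c-1)a$. Thus
\[
 \frac{w(0)}{w(\delta)}=\frac{\tau}{h-\tau}\cdot\frac{\delta-a}{a}<s(c-1)<(c-1)^2,
\]
contrary to \eqref{eq:ratio}.

\medskip
In the remaining cases $k=\delta-\sigma$ is a positive integer, $u=\sigma$, and
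\eqref{eq:assume} gives
\begin{equation}\label{eq:sk}
 s<c-1+\frac k\tau .
\end{equation}

\noindent\emph{Case 2: $\sigma<\delta$ and $c\ge3$.}
We have the two bounds
\[
 \frac{w(0)}{w(\sigma)}<\frac{b}{b-\sigma}<1+\sigma=1+c\tau,
 \qquad
 \frac{w(0)}{w(\sigma)}<\frac1{w(\sigma)}=\frac{k+s}{k+\beta}<1+\frac sk<c+\frac1\tau .
\]
Use the first if $\tau\le1$ and the second if $\tau>1$. In either case
$w(0)/w(\sigma)<c+1\le(c-1)^2$, contrary to \eqref{eq:ratio}.

\medskip\noindent\emph{Case 3: $\sigma<\delta$ and $c=2$.}
Here $\theta_2\le\sigma<\delta$. By Lemmas~\ref{lem:main}(a) and~\ref{lem:w}(a),
\[
 \eps\,w(\theta_1)\ \ge\ \tau-f_1\ \ge\ f_2-\tau\ \ge\ x_2\,w(\theta_2).
\]
Together with \eqref{eq:balance}, this gives
$w(\theta_1)/w(\theta_2)\ge x_2/\eps\ge f_2/f_1$. Since $x_2\ge\eps$, it also gives
$f_2-f_1\ge2x_2w(\theta_2)\ge(\theta_2-\theta_1)w(\theta_2)$. As $f_1<\tau$, we conclude
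that
\[
 \frac{(s-\beta)(\theta_2-\theta_1)}{(M-\theta_1)(M-\theta_2)}
 =w(\theta_1)-w(\theta_2)\ \ge\ w(\theta_2)\,\frac{f_2-f_1}{f_1}
 \ >\ \frac{(\theta_2-\theta_1)\,w(\theta_2)^2}{\tau}.
\]
Because $M-\theta_1>M-\theta_2$, this implies
\begin{equation}\label{eq:two}
 \tau(s-\beta)>(b-\theta_2)^2\ge(k+\beta)^2 .
\end{equation}
On the other hand, $\delta=2\tau+k$ and $a=\tau+1-\beta$, so \eqref{eq:assume} gives
\[
 \tau<\delta-\tau s=P(\delta)=(\delta-a)\beta=(\tau+k-1+\beta)\beta .
\]
Combining this with \eqref{eq:sk},
\[
 \tau(s-\beta)<k+\tau-\tau\beta<k+(k-1+\beta)\beta\le(k+\beta)^2 ,
\]
contrary to \eqref{eq:two}. \qed

\section{Proof of Theorem~\ref{thm:srg}}

Let $G$ have eigenvalues $d$, $r\ge0$ and $-s$, and let any two nonadjacent vertices have
$m\ge1$ common neighbours. We use the following standard facts \cite[Chapter 9]{BH}. First,
$d=m+rs$. Second, either $r$ and $s$ are integers, or $G$ is a conference graph, in which
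case $r=s-1$ and $m=s(s-1)$. Since $G$ is not the pentagon, $s\ge2$ by \eqref{eq:s2}.

\medskip\noindent\emph{Suppose that $s>2$.}
By Theorem~\ref{thm:A}, all assertions follow once we show $\mu_2>\mu^*$. By
\eqref{eq:eta}, this means $r<(s-1)\eta$. Substituting $s\eta=(s-1)h-1$ and $h=r+m/s$, it
becomes
\begin{equation}\label{eq:srg}
 r(s^2-3s+1)+\frac{m(s-1)^2}{s}>s-1 .
\end{equation}
\begin{itemize}
\item If $r=0$, then $m=d\ge s$, so the left side is at least $(s-1)^2>s-1$.
\item If $r\ge1$ and $s\ge3$, then the left side is at least $s^2-2s-1+1/s>s-1$.
\item Otherwise $G$ is a conference graph, and \eqref{eq:srg} reduces to $2s^2-5s+1>0$.
The integer $m=s(s-1)$ exceeds $2$, so $s\ge(1+\sqrt{13})/2>2.3$, and the inequality holds.
\end{itemize}

\noindent\emph{Suppose that $s=2$.}
It suffices to show $\sigma\ge ch=cd/2$ for every cut. Brouwer and Mesner \cite{BM} proved
that a connected strongly regular graph has vertex connectivity $d$. By Seidel's
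classification \cite{Seidel} (see also \cite[Section 9.2]{BH}), and since the Petersen
graph is excluded, $G$ is a cocktail party graph, a square lattice graph, a triangular
graph, the Shrikhande graph, the Clebsch graph, the Schl\"afli graph, or one of the three
Chang graphs.

The graphs in the first three families are claw-free, and we use the argument of Matthews
and Sumner \cite{MS}. Each component of $G-S$ has at least $d$ neighbours in $S$, and each
vertex of $S$ has neighbours in at most two components. So $2\sigma\ge cd$.

For the remaining graphs, $(d,r)$ is $(6,2)$, $(10,2)$, $(16,4)$ or $(12,4)$. In each case
$h=d/2$ is an integer, $\mu_2=d-r\ge h+1$, and $\mu_2-r/2\ge h$. Suppose that $\sigma<ch$.
Then $\sigma\le ch-1$, and $c\ge3$ because $\sigma\ge d$. For $i\ge2$ we have
$\theta_i\ge\mu_2\ge h+1$, so $f_i\ge h$. Hence $f_1\le h-1$, and so
$\theta_1<h+1\le\mu_2$. Apply \eqref{eq:sumx} with $\mu=\mu_2$. Since $x_i\le r$, we get
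$\eps\le r/(c-1)\le r/2$, so $\theta_1\ge h$. Now Lemma~\ref{lem:w}(c) gives
$f_1\ge h^2/(h+1)>h-1$, a contradiction. \qed

\section{Sharpness}

\begin{proposition}\label{prop:sharpA}
Fix an integer $q\ge1$. For every sufficiently large odd $c$ there is a connected regular
graph $G$ of degree $d=q(c+1)+2$ with
\[
 t(G)\le d/c<h\qquad\text{and}\qquad \mu_2>2q+1 ,
\]
such that $h\to q$ and $\mu_2,\mu^*\to2q+1$ as $c\to\infty$. For $q=1$ it has
$\lambda=\sqrt{(d-3)^2-1}$.
\end{proposition}

\begin{proof}
Note that $d$ is even. Take disjoint sets $X,S,Y$ with $|X|=|S|=d$ and $|Y|=c-1$, and
place edges as follows.
\begin{itemize}
\item The set $Y$ is independent and is completely joined to $S$.
\item The set $X$ induces the complement of a $q$-regular graph.
\item Between $X$ and $S$ there is a $(q+1)$-regular bipartite graph.
\item The set $S=\mathbb Z_d$ induces the complement of a circulant graph of degree
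$c+q-1$. The connection set of this circulant is $\{\pm1,\dots,\pm j\}$ with
$j=\lfloor(c+q-1)/2\rfloor$, together with $d/2$ if $c+q-1$ is odd.
\end{itemize}
The graph is connected and $d$-regular. Deleting $S$ shows that $t(G)\le d/c$.

The partition $(X,S,Y)$ is equitable, with quotient matrix
\[
 \begin{pmatrix} d-q-1&q+1&0\\ q+1&d-q-c&c-1\\ 0&d&0\end{pmatrix}.
\]
Its eigenvalues other than $d$ are the roots $r_0>0>-s_0$ of
\[
 \chi(z)=z^2-(d-2q-c-1)z-(d-q-1)(c-1).
\]
Substitution gives $(c-s_0)(c+r_0)=\chi(-c)=1$, so $0<c-s_0<1/c$. The sum of the roots
gives $d-r_0=2q+1+(c-s_0)$. In particular, $r_0$ and $s_0$ both exceed $c-1$.

The remaining eigenvectors of $G$ sum to zero on each of $X,S,Y$. On this subspace the
edges at $Y$ act as zero. The edges inside $X$ and the edges between $X$ and $S$ each give
an operator of norm at most $q+1$. Put $N=2j+1$, so that $N/c\to1$ and $N/d\to1/q$. The
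edges inside $S$ give an operator of norm at most
\[
 1+\max_{\pi/d\le y\le\pi/2}\frac{|\sin Ny|}{\sin y}.
\]
If $y\ge\pi/N$, the quotient is at most $\pi/(2y)\le N/2$. If $y<\pi/N$, then
$\sin y=(1+o(1))y$ and $\pi N/d\le Ny<\pi$. Since $(\sin x)/x$ decreases on $(0,\pi]$, the
quotient is then at most $(\frac q\pi\sin\frac\pi q+o(1))N$. Hence there is a constant
$\rho<1$ such that, for large $c$, all remaining eigenvalues have absolute value at most
$\rho c$.

For large $c$ we therefore have $s=s_0$ and $\lambda_2=r_0$. So $h=d/s_0>d/c$ and
$\mu_2=2q+1+(c-s_0)$, and the limits follow. For $q=1$ we have $d=c+3$ and
$\chi(z)=z^2-(d-2)(d-4)$.
\end{proof}

Taking $q=1$, we obtain for every large even $d$ a $d$-regular graph with $\lambda<d-3$ and
$t(G)\le d/(d-3)<d/\lambda$. For any constant $0<C<3$, these graphs also satisfy
$t(G)<(d-\lambda)/C$ once $d$ is large. This proves both sharpness claims in
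Corollary~\ref{cor:reg}.

For large $c$, the graphs of Proposition~\ref{prop:sharpA} have $h+1\le\mu_2\le\delta$, so
$g(\mu_2)\ge h>t(G)$ by \eqref{eq:gh}. Thus Theorem~\ref{thm:B} becomes false if its first
term is replaced by $\delta/(\mu_n-\delta)$.

\begin{proposition}\label{prop:sharpB}
For all integers $q,c\ge2$ there is an infinite sequence of graphs with $\mu_2=q$ and
$t(G)=q-1+1/c$ that attain equality in Theorem~\ref{thm:B}, and along which
$\mu_2/(\mu_n-\delta)\to0$.
\end{proposition}

\begin{proof}
Let $S$ be an independent set of size $\sigma=c(q-1)+1$, and let $k$ be a large multiple
of $\binom\sigma q$. Add $c$ disjoint cliques of order $k$. Join each clique vertex to a
$q$-subset of $S$, using every $q$-subset equally often within each clique. Each vertex of
$S$ has degree $D=ckq/\sigma$, and any two vertices of $S$ have $D(q-1)/(\sigma-1)=D/c$
common neighbours. The ratio $D/k$ is a constant greater than $1$, so $\delta=k+q-1$ for
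large $k$.

On vectors that are constant on $S$ and on each clique, $L$ has the eigenvalues $0$, $q$
(with multiplicity $c-1$) and $D+q$. Let $R$ be the $ck\times\sigma$ biadjacency matrix
between the cliques and $S$. If $y\in\mathbb R^S$ is nonzero and sums to zero, then $Ry$
sums to zero on each clique, and
\[
 R^{\top}Ry=(D-D/c)\,y=q(D-k)\,y .
\]
Extend $y$ and $Ry$ by zero to the whole vertex set. Then
\[
 Ly=Dy-Ry,\qquad L(Ry)=(k+q)Ry-q(D-k)y .
\]
On the span of these two vectors, $L$ has trace $D+k+q$ and determinant $k(D+q)$, so its
eigenvalues there are $k$ and $D+q$. A vector orthogonal to all those considered so far
vanishes on $S$, sums to zero on each clique, and lies in the kernel of $R^{\top}$. On
such vectors $L$ acts as multiplication by $k+q$.

Hence $\mu_2=q$ and $\mu_n=D+q$ for large $k$, and
\[
 \frac{\mu_2(\delta+1-\mu_2)}{\mu_n-\mu_2}=\frac{qk}{D}=\frac\sigma c,\qquad
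 \frac{\delta}{\mu_n-\delta+1}=\frac{k+q-1}{D-k+2}\ \longrightarrow\
 \frac{\sigma}{c-1}>\frac\sigma c .
\]
So for large $k$ the bound of Theorem~\ref{thm:B} equals $\sigma/c=q-1+1/c$, and the cut
$S$ attains it. Finally, $\mu_2/(\mu_n-\delta)=q/(D-k+1)\to0$.
\end{proof}

\end{document}
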